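\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\Sfour}{\mathrm{S4}}
\newcommand{\Sfive}{\mathrm{S5}}
\newcommand{\SR}{\mathrm{S4R}}
\newcommand{\SRp}{\mathrm{S4R}^{+}}
\newcommand{\pos}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}

\title[Between S4 and S5]{Between S4 and S5: the continuum many modal theories of arithmetic potentialism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

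\begin{abstract}
Hamkins proved that the modal principles valid for arithmetic sentences in a model of arithmetic, under end-extension, lie between S4 and S5, and he asked which theories occur. We show that a model validates exactly S4 if and only if some false $\Sigma_1$ sentence is necessarily possible in it. There are models whose validities are neither S4 nor S5. Among their theories there is a least and a greatest, both of which we axiomatize, and there are continuum many in between. None of these theories is closed under necessitation or substitution, and so S4.2 and S4.3 never occur. The same results hold for arbitrary extensions, and yet there is a model in which the two modalities have different validities, which answers a second question of Hamkins. The main tool is a universal algorithm that waits for a prescribed event and obeys rules referring to the standard cut.
\end{abstract}

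\maketitle

\section{Introduction}

For the potentialist, the natural numbers are given in stages, each of which can be extended. Modal logic gives a way of comparing different versions of this idea \cite{LS19,HL22}. Linearly ordered stages validate S4.3, convergent stages validate S4.2, and stages with incompatible futures may validate only S4.

Hamkins \cite{Ham26} takes the stages to be the models of arithmetic, ordered by end-extension. His main theorem says that with parameters every model validates exactly S4, that for sentences the validities lie between S4 and S5, and that both endpoints occur. He asks what happens in between \cite[question 39]{Ham26}. Is there any other possibility? Can one get S4.2 or S4.3? Do the validities always form a normal logic? He also asks whether end-extensions and arbitrary extensions always yield the same validities \cite[question 41]{Ham26}.

We shall see that there are continuum many other possibilities, and that the last three questions have negative answers. The new theories express a kind of reversibility. Roughly, whatever arithmetic statement is bound to remain possible can be made true in such a way that one can come back.

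\section{The validities of a model of arithmetic}

Fix a consistent c.e.\ extension $T$ of $\PA$ in the language of arithmetic. All models of arithmetic, including all extensions, are models of $T$. They may have any cardinality. Unless we say otherwise, $M\models\pos\varphi$ means that $\varphi$ holds in some end-extension of $M$, possibly $M$ itself, and $\nec$ is the dual operator.

As in \cite{Ham26}, $\Val(M)$ is the set of propositional modal formulas that are true in $M$ under every substitution of arithmetic sentences for their variables. For $a\in M$, the set $\Val(M,a)$ is defined likewise, allowing the parameter $a$. Note that the substituted assertions contain no modal operators.

An \emph{unpushed $\Sigma_1$ button} in $M$ is a $\Sigma_1$ assertion $\sigma$ with $M\models\neg\sigma\wedge\nec\pos\sigma$. The model is \emph{maximal} if every $\Sigma_1$ sentence possible in it is true in it. It is \emph{intermediate} if it is not maximal and no sentence is an unpushed $\Sigma_1$ button in it. The same terms apply to a pair $(M,a)$, using assertions about $a$.

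Consider the following \emph{reversibility schemes}, where $\theta$ is any modal formula, but $\beta$ and $\gamma$ contain no modal operators:
\begin{align}
 \theta\wedge\nec\pos\beta&\ \to\ \pos(\beta\wedge\pos\theta),\tag{R}\\
 \gamma\wedge\theta\wedge\nec\pos(\pos\gamma\to\beta)&\ \to\ \pos(\beta\wedge\pos\theta).\tag{R$^+$}
\end{align}
Thus (R) is the case $\gamma=\top$ of (R$^+$). Let $\SR$ and $\SRp$ be obtained by adding the instances of (R), respectively (R$^+$), to the theorems of S4 and closing under modus ponens only.

\begin{maintheorem}
For the models of $T$ under end-extension:
\begin{enumerate}
\item $\Val(M)=\Sfour$ if and only if some sentence is an unpushed $\Sigma_1$ button in $M$, and $\Val(M)=\Sfive$ if and only if $M$ is maximal.
\item Intermediate models exist. Each of them satisfies
\[\Sfour\subsetneq\SR\subseteq\Val(M)\subseteq\SRp\subsetneq\Sfive,\]
and both of the bounds $\SR$ and $\SRp$ are attained.
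\item If $M$ is intermediate, then $\Val(M)$ is closed neither under necessitation nor under substitution, and it omits the axiom $\pos\nec p\to\nec\pos p$.
\item There is a computable sequence of modal formulas $\chi_n$ such that for every $I\subseteq\omega$ some model $M$ has $I=\{n:\chi_n\in\Val(M)\}$. In particular, there are continuum many theories $\Val(M)$.
\end{enumerate}
Statements (1) and (3) and the inclusions in (2) also hold with a parameter. All of this holds for arbitrary extensions as well, but there is a countable model whose validities for the two modalities differ.
\end{maintheorem}

The S5 clause of (1) is due to Hamkins \cite[theorem 34]{Ham26}. For S4 he gave a sufficient condition, namely, that the universal algorithm has enumerated a sequence of standard length. Earlier, Shavrukov had shown that the formulas valid in all models at once are those of S4 \cite[theorem 16]{Vis98}. In a suggestion recorded after question 39 of \cite{Ham26}, Shavrukov proposed looking for nonmaximal models satisfying $\nec\pos\sigma\to\sigma$ for all $\Sigma_1$ sentences $\sigma$, in the hope that they would validate $\nec\pos\nec p\to\nec p$. These are our intermediate models. They do exist and they do have new validities, although that particular formula is never among them. For the forcing modality, an intermediate theory was found by Block and Hamkins, as reported in the same place.

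\section{Extensions and \texorpdfstring{$\Sigma_1$}{Sigma-1} types}

This section collects known facts in the form we need. Write $T_k$ for the set of axioms of $T$ enumerated by stage $k$. We use the following standard results; see \cite{HP93}. All extensions preserve $\Sigma_1$ assertions, by the MRDP theorem. For standard $k$ and $n$ and each formula $\varphi(x)$, the theory $T$ proves \emph{reflection}: for all $x$, if $\varphi(x)$ is provable from $T_k$ and true $\Pi_n$ sentences, then $\varphi(x)$. The standard system $\SSy(M)$ of a nonstandard model is closed under joins and Turing reducibility, contains the $\Sigma_1$ type of each element, and is unchanged in end-extensions.

We regard a parameter $a$, when there is one, as a new constant. The first lemma is a version of the Orey--H\'ajek characterization. Compare \cite[lemma 2]{Ham26}, \cite{BE17}, and the theorems of Lessan and Wilkie surveyed in \cite{Ena26}.

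\begin{lemma}\label{L.extension}
Let $P$ be the $\Sigma_1$ type of $a$ in $M$, and let $\Theta$ be a set of arithmetic assertions about $a$. The following are equivalent.
\begin{enumerate}
\item $\Theta$ holds in some extension of $M$.
\item $T+P+\Theta$ is consistent.
\item $M\models\Con(T_k+\theta)$ for every standard $k$ and finite conjunction $\theta$ from $\Theta$.
\end{enumerate}
If $M$ is standard or $\Theta\in\SSy(M)$, the extension can be taken to be an end-extension.
\end{lemma}

\begin{proof}
Statements (1) and (2) are equivalent by $\Sigma_1$ preservation and compactness. A failure of (3) is a $\Sigma_1$ fact about $a$, which refutes (2) by reflection. If (3) holds and $\Theta$ is coded, then by overspill $M$ regards as consistent a coded theory including $T+\Theta$. The Henkin model of that theory, built in $M$, is the required end-extension. If $M$ is standard, use any model of $T+\Theta$. Applying this to finite subsets of $\Theta$ shows that (3) implies (2) in general.
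\end{proof}

Consequently $M\models\nec\pos\sigma$, for $\sigma\in\Sigma_1$, if and only if $\sigma$ belongs to every maximal $\Sigma_1$ type over $T$ that extends $P$. So $M$ is intermediate just in case its $\Sigma_1$ theory is not maximal but is an intersection of maximal ones. This depends only on the $\Sigma_1$ theory and is the same for both modalities. We write $P^*$ for $P$ together with the negations of all $\Sigma_1$ assertions outside $P$.

Let $\K$ be the set of completions $U$ of $T$, in the language with the parameter if there is one. Write $\Sigma(U)$ for the $\Sigma_1$ part of $U$, and put $U\le V$ when $\Sigma(U)\subseteq\Sigma(V)$. This is a Kripke model, whose quotient order is the tree studied in \cite{JE76}. We also give $\K$ the compact Stone topology, in which $\le$ is a closed relation. Let $\K(\X)$ be the submodel consisting of the $U$ with $\Sigma(U)\in\X$.

\begin{lemma}\label{L.frame}
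Let $\varphi$ be an arithmetic substitution instance of a modal formula, and let $U$ be the theory of $(M,a)$. For arbitrary extensions, $\varphi$ holds in $M$ if and only if it holds at $U$ in $\K$. For end-extensions and nonstandard $M$, it holds in $M$ if and only if it holds at $U$ in $\K(\SSy(M))$.
\end{lemma}

\begin{proof}
For the second claim, relate an end-extension $N$ of $M$ to $V\in\K(\SSy(M))$ when they agree on all $\Sigma_1$ assertions about $a$ and on the finitely many substituted assertions. This is a bisimulation. An end-extension of $N$ is matched by its own theory. Conversely, given $V'\ge V$ in $\K(\SSy(M))$, apply lemma \ref{L.extension} to $\Sigma(V')^*$ together with the truth values that $V'$ gives to the substituted assertions. The first claim is proved in the same way, without coding.
\end{proof}

In particular, an $\omega_1$-saturated model codes every real, and so both modalities in it are computed by $\K$.

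\section{The universal algorithm with a trigger and rules}

Woodin's universal algorithm \cite{Woo11} enumerates a finite sequence that can be continued in any desired way in an end-extension. It was extended to uncountable models by Blanck and Enayat \cite{BE17}, and to oracles by Hamkins \cite{Ham26} and Blanck \cite{Bla21}; see \cite{Bla26} for a recent strengthening in another direction. We adapt the proof by descending fragments, due to Shavrukov and Hamkins, which is related to constructions of Berarducci and Japaridze (see \cite[section 4]{Ham26}). We add two features. The algorithm waits for a prescribed event, and its output must obey prescribed rules. The way it makes its first choice resembles the priority argument in Friedberg's splitting theorem.

Fix $n\in\{0,1\}$, a $\Sigma_{n+1}$ formula $\sigma(a)$, called the \emph{trigger}, and a formula $R(k,t,a)$ that is $\Delta_{n+1}$ in $\PA$, called the \emph{rules}. A sequence $t\in M$ is \emph{legal} if it is empty or $M\models R(k,t,a)$ for every standard $k$. When no trigger or no rules are mentioned, they are taken to be true.

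\begin{theorem}\label{T.algorithm}
There is a program, with input $a$ and oracle $0^{(n)}$, enumerating a sequence $s$ that is provably finite in $\PA$, such that for all $M\models T$ and $a\in M$:
\begin{enumerate}
\item $s^M$ is legal. It is empty if $M\models\neg\sigma$ or $M$ is standard.
\item $s^M$ is an initial segment of $s^N$ whenever $M\prec_{\Sigma_n}N$.
\item If $\sigma$ holds in some $\Sigma_n$-elementary end-extension of $M$, then every legal proper extension $t\in M$ of $s^M$ equals $s^N$ in some $\Sigma_n$-elementary end-extension $N$.
\item If $n=0$ and there is no trigger or parameter, then $T+(s=t)$ is consistent for every nonempty standard sequence $t$ that is legal in $\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the recursion theorem, the program may refer to its own final output $s$. An \emph{offer} of \emph{rank} $k$ is a triple $(k,t,p)$ such that $t$ is nonempty, $R(j,t,a)$ holds for all $j\le k$, and $p$ is a proof of $s\ne t$ from $T_k$ and true $\Pi_n$ sentences. The oracle decides which triples are offers.

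The program first searches for the least witness of $\sigma$. When it finds one, it inspects the offers with code below that witness, and if there are any, it accepts the first one of least rank. From then on, it repeatedly searches for and accepts an offer whose rank is below all ranks accepted so far and whose sequence properly extends the current output. Accepting $(k,t,p)$ means extending the output to $t$. The ranks descend, so $s$ is provably finite. Statement (2) holds because computations with the oracle persist to $\Sigma_n$-elementary extensions.

If $(k,t,p)$ is the last offer accepted in a model of $T$, then $s=t$ holds there, and so $k$ is nonstandard by reflection. Hence every accepted offer has nonstandard rank. This gives (1).

For (3), we claim that $M$ has no offer $(k,t,p)$ with $k$ standard. If $M\models\sigma$, such an offer would be eligible after all acceptances had been made, which is absurd. If $M\models\neg\sigma$, pass to a $\Sigma_n$-elementary end-extension satisfying $\sigma$. There the least witness lies above all of $M$, so the offer is among those inspected at the start. The first accepted offer then has standard rank, which is impossible. This proves the claim. Since $t$ is legal, it follows that for each standard $k$, the model $M$ regards $s=t$ as consistent with $T_k$ and the true $\Pi_n$ sentences. Overspill and the Henkin construction give $N$, as in lemma \ref{L.extension}.

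If (4) failed, there would be an offer in $\N$, and so the program would accept an offer in $\N$. The same computation would accept an offer of standard rank in every model of $T$.
\end{proof}

We need the case $n=1$ only for the following corollary, which is essentially a theorem of Lindstr\"om on partial conservativity \cite[chapter 5]{Lin03}.

\begin{corollary}\label{C.flag}
Let $\theta(k,a)$ be $\Delta_2$ in $\PA$. There is a formula $\psi(a)$, called a \emph{flag} for $\theta$, such that $T\vdash\psi\to\theta(k,a)$ for every standard $k$, and every model satisfying $\theta(k,a)$ for all standard $k$ has a $\Sigma_1$-elementary end-extension satisfying $\psi$.
\end{corollary}

\begin{proof}
Use $n=1$ and the rules $\theta$, and let $\psi$ say that $s$ is nonempty.
\end{proof}

\section{Two modal theories between S4 and S5}

Consider finite Kripke models $\W$ on a preorder, with a distinguished root $o$ that accesses every point. The \emph{color} of a point is the truth assignment it gives to the variables, all but finitely many of which we take to be false everywhere. A cluster is \emph{final} if it accesses no other cluster. An \emph{echo} is a final cluster all of whose colors occur in the cluster of $o$. The echo is \emph{strong} if the color of $o$ occurs in it.

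\begin{lemma}\label{L.complete}
A formula lies outside $\SR$ if and only if it fails at the root of a finite model with an echo. It lies outside $\SRp$ if and only if it fails at the root of a finite model with a strong echo. Both theories are decidable.
\end{lemma}

\begin{proof}
Suppose that the hypothesis of (R) holds at $o$ and there is an echo, or that the hypothesis of (R$^+$) holds and there is a strong echo. Then $\beta$ holds somewhere in the echo. Hence it holds somewhere in the cluster of $o$, where $\pos\theta$ also holds. This proves soundness.

Conversely, suppose that $\varphi$ lies outside one of the two theories. Extend that theory together with $\neg\varphi$ to a point $o$ of the canonical model of S4. Compute colors using only the variables of $\varphi$. Let $\beta$ be the disjunction of the colors that do not occur in the cluster of $o$. Let $\gamma$ be $\top$ in the case of $\SR$, and the color of $o$ in the case of $\SRp$. If $\nec\pos(\pos\gamma\to\beta)$ belonged to $o$, the scheme would make
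\[\{\beta\}\cup\{\eta:\nec\eta\in o\}\cup\{\pos\theta:\theta\in o\}\]
consistent. This would put a point satisfying $\beta$ in the cluster of $o$, contrary to the choice of $\beta$. So $\pos\nec(\pos\gamma\wedge\neg\beta)\in o$.

Take the transitive filtration \cite[section 2.3]{BRV01} of the submodel generated by $o$, through the subformulas of this formula and of $\varphi$. It preserves colors and maps the cluster of $o$ into the new root cluster. Any final cluster above a point satisfying $\nec(\pos\gamma\wedge\neg\beta)$ is therefore an echo, and it is strong in the case of $\SRp$. The size of the filtration is computably bounded, which gives decidability.
\end{proof}

\begin{lemma}\label{L.between}
We have $\Sfour\subsetneq\SR\subsetneq\SRp\subsetneq\Sfive$. No set of formulas between $\SR$ and $\SRp$ is closed under necessitation or under substitution, or contains $\pos\nec p\to\nec\pos p$ or $\nec\pos\nec p\to\nec p$. All these sets agree on the formulas in which every occurrence of a variable lies under a modal operator.
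\end{lemma}

\begin{proof}
A single cluster is its own strong echo, so $\SRp\subseteq\Sfive$. The instance
\[\chi\ =\ \bigl(\neg p\wedge\nec\pos p\to\pos(p\wedge\pos\neg p)\bigr)\]
of (R) fails in the two-point chain with $p$ true only at the top, so $\chi\notin\Sfour$. Add to this chain a new root, and a new final point of the same color accessible only from that root. The result has a strong echo, so $\nec\chi\notin\SRp$.

Next consider a root satisfying $\neg p$ below two final points, one satisfying $p$ and one $\neg p$. This has a strong echo, and it refutes both $\pos\nec p\to\nec\pos p$ and $\delta=(\pos\nec p\to\nec p)$. Since S4 proves $\nec\pos\delta$ and $\delta\to\nec\delta$, substituting $\delta$ for $p$ in $\chi$ gives a formula equivalent to $\delta$. This formula is therefore outside $\SRp$.

Taking $\beta=\bot$ and $\theta=\top$ in (R$^+$) gives $p\to\pos\nec\pos p$. Consider a two-point cluster with $p$ true only at the root, followed by one final point. If $p$ is false at that point, we have a model with an echo refuting $p\to\pos\nec\pos p$. If $p$ is true there, we have a model with a strong echo refuting $\nec\pos\nec p\to\nec p$.

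Finally, any echo becomes strong if we move the root suitably within its cluster. This does not affect formulas whose variables all lie under modal operators.
\end{proof}

\section{Three kinds of models of arithmetic}

Everything in this section applies to both end-extensions and arbitrary extensions. For upper bounds we simulate finite Kripke models, following the labeling method of \cite{HL08,HLL15,Ham26}. In our case the point assigned to a world need not be arithmetically definable. Only its color must be.

\begin{lemma}\label{L.simulate}
Suppose that $M\models\neg\sigma\wedge\pos\sigma$, where $\sigma(a)$ is $\Sigma_1$, and let $\W$ be a finite model with root $o$. Assume one of the following.
\begin{enumerate}
\item $M\models\nec\pos\sigma$.
\item $\W$ has an echo, and $M\models\psi\wedge\nec(\psi\to\pos\sigma)$ for some arithmetic $\psi(a)$.
\item $\W$ has a strong echo.
\end{enumerate}
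Then under some substitution of arithmetic assertions about $a$, the modal formulas true in $M$ are exactly those true at $o$.
\end{lemma}

\begin{proof}
Let $s$ be the sequence of theorem \ref{T.algorithm} with $n=0$ and trigger $\sigma$, and let $d$ be the one with no trigger. Number the points of $\W$, and read $s$ as a walk starting at $o$. An entry naming a point accessible from the current point moves us there, and other entries are ignored. Let $e(N)$ be the endpoint of the walk in $N$. In case (1), put $f(N)=e(N)$.

In the other cases, list the echo as $v_0,\ldots,v_{m-1}$, and let $v(N)=v_j$, where $j$ is the length of $d^N$ modulo $m$. For each $v$ in the echo choose a point $\hat v$ of the same color in the root cluster. In case (3), let $\psi=\bot$ and make these choices so that $\hat v(M)=o$. For $N$ accessible from $M$, put
\[
f(N)=\begin{cases}
e(N)&\text{if $s^N$ is nonempty or $N\models\psi$,}\\
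\hat v(N)&\text{if $s^N$ is empty and $N\models\neg\psi\wedge\pos\sigma$,}\\
v(N)&\text{if $N\models\neg\pos\sigma$.}
\end{cases}
\]
Exactly one line applies, since the condition in the first line implies $\pos\sigma$. The last two lines give the same color. So the color of $f(N)$ is determined by arithmetic assertions about $a$, and these provide the substitution. In all cases $f(M)=o$.

It remains to see that $f$ maps the worlds accessible from $N$ onto the points accessible from $f(N)$. If $N\models\neg\pos\sigma$, this remains so in all extensions, and by extending $d$ we reach every point of the echo. Suppose that $N\models\pos\sigma$. If $s^N$ is nonempty, then extensions only continue the walk, and if it is empty, then $f(N)$ accesses every point. Either way, theorem \ref{T.algorithm}(3) lets us reach any point accessible from $f(N)$ by appending its name to $s^N$.
\end{proof}

The lower bounds come from compactness.

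\begin{lemma}\label{L.alternative}
Let $M$ be nonstandard and $\beta(a)$ arithmetic. Either $M\models\nec(\beta\to\sigma)$ for some $\Sigma_1$ assertion $\sigma(a)$ false in $M$, or $M\models\theta\to\pos(\beta\wedge\pos\theta)$ for every modal combination $\theta$ of arithmetic assertions about $a$.
\end{lemma}

\begin{proof}
Let $P$ be the $\Sigma_1$ type of $a$. If $T+P^*+\beta$ is inconsistent, then $T+P+\beta$ proves a finite disjunction of $\Sigma_1$ assertions outside $P$, and the first alternative holds. Otherwise lemma \ref{L.extension} gives an end-extension satisfying $\beta$ in which $a$ still has $\Sigma_1$ type $P$. By lemma \ref{L.frame}, this extension satisfies $\pos\theta$ whenever $M\models\theta$.
\end{proof}

\begin{theorem}\label{T.three}
Let $a\in M$.
\begin{enumerate}
\item If $(M,a)$ has an unpushed $\Sigma_1$ button, then $\Val(M,a)=\Sfour$.
\item If $(M,a)$ is maximal, then $\Val(M,a)=\Sfive$.
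\item If $(M,a)$ is intermediate, then $\SR\subseteq\Val(M,a)\subseteq\SRp$. The second inclusion is an equality if and only if $p\to\pos\nec\pos p$ is valid.
\end{enumerate}
\end{theorem}

\begin{proof}
S4 is always valid and has the finite model property, so (1) follows from lemma \ref{L.simulate}(1). In the standard model, the assertion that the universal sequence is nonempty is an unpushed $\Sigma_1$ button. So in (2) and (3) the model is nonstandard.

In (2), the points above the theory of $(M,a)$ form one cluster, so S5 is valid by lemma \ref{L.frame}. Nothing more is ever valid \cite[theorems 30 and 40]{Ham26}.

In (3), the upper bound follows from lemmas \ref{L.complete} and \ref{L.simulate}(3). If $M\models\nec\pos\beta$, then the first alternative of lemma \ref{L.alternative} would produce an unpushed $\Sigma_1$ button. So the second alternative holds, and (R) is valid.

Finally, $p\to\pos\nec\pos p$ belongs to $\SRp$. Suppose that it is valid and that $M\models\gamma\wedge\nec\pos(\pos\gamma\to\beta)$. If the first alternative held with some $\sigma$, then substituting $\gamma\wedge\neg\sigma$ for $p$ would give an accessible world satisfying $\nec\pos(\gamma\wedge\neg\sigma)$. That world satisfies $\nec\pos\gamma$ and $\nec\neg\sigma$, and hence $\nec\neg\beta$, contradicting $\pos(\pos\gamma\to\beta)$. So (R$^+$) is valid.
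\end{proof}

Let us now produce intermediate models. Call a countably infinite family of $\Sigma_1$ sentences $\rho_i$ a \emph{fan} if each is consistent with $T$, any two are jointly inconsistent with $T$, and each is possible in every model of $T'=T+\{\neg\rho_i\}_i$.

\begin{lemma}\label{L.fan}
For any fan, $T'$ is consistent. Let $P$ be a maximal set of $\Sigma_1$ sentences consistent with $T'$. Then every model of $T'+P$ has $\Sigma_1$ theory $P$ and is intermediate. Moreover, for each $\Sigma_1$ sentence $\sigma\notin P$, we have $T+P+\rho_i\vdash\neg\sigma$ for all but finitely many $i$.
\end{lemma}

\begin{proof}
Each finite part of $T'$ follows from $T+\rho_i$ for some $i$, so $T'$ is consistent. By maximality, a model $M$ of $T'+P$ has $\Sigma_1$ theory $P$. If $\sigma\notin P$, then $T+P+\sigma$ proves a finite disjunction of the $\rho_i$, and so refutes all the others. As these are possible in $M$, we get $M\models\pos\nec\neg\sigma$. Thus $M$ has no unpushed $\Sigma_1$ button. It is not maximal, since each $\rho_i$ is false and possible.
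\end{proof}

\begin{theorem}\label{T.extremes}
There are intermediate models. The $\Sigma_1$ theory of any intermediate model is also the $\Sigma_1$ theory of a model validating exactly $\SR$, and of a model validating exactly $\SRp$.
\end{theorem}

\begin{proof}
Apply theorem \ref{T.algorithm} with $n=0$, where $R(k,t)$ says that every entry of $t$ except possibly the last exceeds $k$. Thus a legal sequence ends as soon as a standard number appears in it. The sentences ``$i$ occurs in $s$,'' for $i\in\omega$, form a fan. So intermediate models exist.

Let $M$ be any intermediate model, with $\Sigma_1$ theory $P$, and let $\sigma$ be a $\Sigma_1$ sentence that is false and possible in $M$. Let $\psi$ be a flag for $\Con(T_k+\sigma)$. By lemma \ref{L.extension}, every model satisfies $\psi\to\pos\sigma$, and $M$ has a $\Sigma_1$-elementary end-extension satisfying $\psi$. This extension validates exactly $\SR$, by lemmas \ref{L.complete} and \ref{L.simulate}(2) and theorem \ref{T.three}.

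Next, let $Z$ be the set of $V\in\K$ such that $\Sigma(V)$ is maximal and includes $P$. For each $\Sigma_1$ sentence $\tau\notin P$, some member of $Z$ contains $\neg\tau$. These $\tau$ are closed under disjunction, so by compactness the closure of $Z$ contains some $U$ with $\Sigma(U)=P$. Each $\gamma\in U$ belongs to some $V\in Z$, and then $V\ge U$ and $V\models\nec\pos\gamma$. An $\omega_1$-saturated model of $U$ therefore validates $p\to\pos\nec\pos p$, and theorem \ref{T.three}(3) applies.
\end{proof}

Together with lemma \ref{L.between}, this proves statements (1)--(3) of the main theorem.

\section{Continuum many theories}

We shall make the satisfiability of certain modal formulas depend on the existence of homomorphisms between finite ordered graphs. Parameters play no further role.

\subsection{A family of ordered graphs}

For $I\subseteq\omega$, let $G_I$ be the graph on $\omega$ with the edges $\{2j,2j+5\}$ for all $j$ and $\{2j+6,2j+7\}$ for $j\in I$. Let $G_I^\nu$ be its image under $i\mapsto\min(i,\nu)$, with loops discarded. A \emph{homomorphism} between two such finite graphs is a nondecreasing map that preserves the first and last vertices and sends each edge to an edge or to a single vertex. Put $H_n=G_{\omega\setminus\{n\}}^{m}$, where $m=2n+10$.

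\begin{lemma}\label{L.graphs}
For $\nu\ge m$, there is a homomorphism $G_I^\nu\to H_n$ if and only if $n\notin I$.
\end{lemma}

\begin{proof}
If $n\notin I$, use $i\mapsto\min(i,m)$. Conversely, let $\ell$ be a homomorphism, and extend it to $G_I$ by setting $\ell(i)=m$ for $i>\nu$.

First, $\ell$ maps even numbers to even numbers. Indeed, no edge of $H_n$ has an odd lower endpoint. So if $\ell(2j)$ were odd, then $\ell(2j)=\ell(2j+5)$ and hence $\ell(2j)=\ell(2j+2)$. By induction $\ell$ would keep this odd value forever, whereas it reaches $m$.

We have $\ell(5)\in\{0,5\}$. If $\ell(5)=0$, let $i\ge5$ be the largest odd number with $\ell(i)=0$. The edges from $i-3$ and $i-1$ give $\ell(i+2)=\ell(i+4)=5$, so the even number $i+3$ has an odd image. Hence $\ell(5)=5$. Now $\ell(2),\ell(4)\in\{0,2,4\}$, so $\ell(7),\ell(9)\in\{5,7,9\}$. Since $\ell(6)$ and $\ell(8)$ are even, $\ell$ fixes $7$ and $9$.

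Suppose that $\ell$ fixes the odd numbers from $5$ to an odd $i\ge9$, where $i+2<m$. It then fixes the even numbers between them, including $i-3$. The only neighbor of $i-3$ in $H_n$ that is at least $i$ is $i+2$, and so $\ell(i+2)=i+2$. By induction $\ell$ fixes $5,\ldots,m-1$. In particular it fixes $2n+6$ and $2n+7$, which are not adjacent in $H_n$. So $n\notin I$.
\end{proof}

\subsection{Plays}\label{S.plays}

The next construction will be used twice. A \emph{play} is a finite sequence of moves, divided into \emph{rounds} and possibly ending with a special \emph{exit} move. A round opens with a move naming a binary word $w$ and a number $x$, and it is then in position $0$. Its positions are $0,\ldots,\nu+2$, where $\nu=\nu(w)$. Each later move of the round is a \emph{step}, which names a position and a number $e$, called its \emph{brake}. A step either repeats the current position or advances it by one, but positions $\nu+1$ and $\nu+2$ cannot be repeated. The first step to position $1$ also names a number $y$.

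The data of the construction are a primitive recursive function $\nu(w)$ and a primitive recursive relation ``position $i$ is \emph{open} at time $j$.'' This relation may depend on $w$ and $x$, and if $i>0$ also on $y$. A play is legal when it obeys two rules.
\begin{enumerate}
\item[(i)] A round with a standard word is followed by no other round and no exit.
\item[(ii)] A step with a standard brake $e$ is the last step of its round, and its position is open at every standard time $j\ge e$.
\end{enumerate}
After such a step we say that the round has \emph{stopped}. These rules fit theorem \ref{T.algorithm} with $n=0$: let $R(k,t)$ say that $t$ is a play satisfying (i) for words of length at most $k$ and (ii) for $e\le j\le k$. From now on, ``the play'' is the resulting sequence $s$. A round that has not stopped can always be continued using nonstandard brakes.

For standard $w$, let $\rho_w$ say that some round has the word $w$. These sentences, together with the sentence saying that there is an exit, form a fan. Fix $T'$ and $P$ as in lemma \ref{L.fan}. By choosing the members of $P$ one at a time, we may take $P$ to be arithmetical. Let $\psi$ be a flag for ``every brake of the last round exceeds $k$,'' and let $\zeta$ be the conjunction of $\psi$ with ``the last round is in position $\nu+1$.''

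Let $O_w$ be the set of $U\in\K$ containing $P+\rho_w$. It is closed, and it is upward closed under $\le$. For $i\le\nu$, let $S_i$ be the closed set of $U\in O_w$ whose last round is in position $i$ and has not stopped. Each $U\in O_w$ determines the digits of $x$ in the standard places, in any fixed standard base. We write $x(U)$ for this sequence, and likewise $y(U)$ once $y$ has been named. These maps are continuous and are preserved on passing to $V\ge U$. By theorem \ref{T.algorithm}(3), applied in $\omega_1$-saturated models:
\begin{enumerate}
\item[($*$)] Every digit sequence is $x(U)$ for some $U\in S_0$. For $i<\nu$, every $U\in S_i$ lies below some $V\in S_{i+1}$, and when $i=0$ we may prescribe $y(V)$.
\end{enumerate}

Now for the modal formulas. Given $m$, use the variables $b,c,q_1,\ldots,q_{m+2}$. The \emph{label} of a world is the largest $i$ for which $q_i$ holds, or $0$ if there is none. Let $L_i$ be the nonmodal formula saying that the label is $i$, and put
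\begin{align*}
F_i&=\pos\nec L_i,\\
B&=\bigwedge\nolimits_i(q_i\to\nec q_i)\ \wedge\ (c\to L_{m+1})\ \wedge\ (\pos c\wedge F_{m+1}\to L_0\vee\cdots\vee L_m),\\
\Psi(\kappa)&=\neg b\ \wedge\ \nec(b\to\nec b)\ \wedge\ \nec(\nec\neg b\to B\wedge\kappa).
\end{align*}
A \emph{solution} of a formula $\kappa$ is a substitution of sentences under which $\Psi(\kappa)$ holds in $\K$ at some point with $\Sigma_1$ part $P$. Under a solution, $b$ fails at every such point, since they all access one another. So $T+P+b$ proves a $\Sigma_1$ sentence outside $P$. By lemma \ref{L.fan}, for every sufficiently long $w$, the formula $\nec\neg b$ holds throughout $O_w$, and therefore so does $B\wedge\kappa$.

Consider finitely many solutions, indexed by $r$, each with its own $m$ and $\kappa$. Say that they \emph{cover} $w$ if $w$ is sufficiently long for all of them, and every $U\in O_w$ containing $\zeta$ satisfies $c$ under at least one of them. Let $\lambda^r(U)$ be the label of $U$ under solution $r$, and order the tuples $\lambda(U)=(\lambda^r(U))_r$ lexicographically. Then $\lambda$ is locally constant and nondecreasing on $O_w$. Call $U\in S_i$ \emph{settled} if $\lambda(V)=\lambda(U)$ for every $V\ge U$ in $S_i$.

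\begin{lemma}\label{L.stop}
Suppose that finitely many solutions cover $w$.
\begin{enumerate}
\item If $U\in S_i$ is settled and position $i$ is open in $U$ at all large standard times, then $U\models F_{\lambda^r(U)}$ under every solution $r$.
\item If $U\in S_\nu$ and position $\nu+1$ is open in $U$ at all large standard times, then under some solution $r$ we have $U\models F_{m+1}$ and $\lambda^r(U)\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In either case, for each large standard $e$ we can make a step with brake $e$ to the position in question. Choose $V_e\ge U$ in which this step has been made, with $\lambda(V_e)$ as large as possible. Then $\lambda$ is constant above $V_e$. Let $V$ be an accumulation point of the sequence $(V_e)$. We have $V\ge U$, and $V$ is in the same position as the $V_e$. It has not stopped, because the least brake in the last round of $V_e$ is $e$. Also $\lambda(V)=\lambda(V_e)$ for some $e$, and so $U\models F_{\lambda^r(V)}$ under every solution $r$.

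In case (1), $\lambda(V)=\lambda(U)$, and we are done. In case (2), corollary \ref{C.flag} gives $V'$ containing $\zeta$ with $\Sigma(V')=\Sigma(V)$, since a $\Sigma_1$-elementary extension does not change the play. Under some solution $r$, the point $V'$ satisfies $c$, and so $\lambda^r(V)=\lambda^r(V')=m+1$. Thus $U\models\pos c\wedge F_{m+1}$, and $B$ gives $\lambda^r(U)\le m$.
\end{proof}

\subsection{Coding an arbitrary set}

\begin{theorem}\label{T.continuum}
There is a computable sequence of formulas $\chi_n$ such that for every $I\subseteq\omega$ there is an intermediate model $M$ in which, for either modality, $\chi_n$ is valid if and only if $n\in I$.
\end{theorem}

\begin{proof}
Let $\nu(w)=2|w|+10$, and let $G_w=G_A^{\nu(w)}$, where $A=\{j:w(j)=1\}$. Read the digits $x_j$ of $x$ as letters of the alphabet consisting of the edges of $G_w$ and one more symbol $\star$. Read $y$ in binary. At time $j$, the open positions are:
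\begin{itemize}
\item the two endpoints of $x_j$, if $x_j$ is an edge;
\item position $\nu+y_j$ alone, if $x_j=\star$.
\end{itemize}
With $m=2n+10$, let $\kappa_n$ be the conjunction of
\begin{align*}
&\neg(F_i\wedge F_j)&&\text{for $i<j\le m$ not adjacent in $H_n$},\\
&\neg(F_i\wedge F_{m+1})&&\text{for $i<m$},\\
&F_m\wedge F_{m+1}\to L_0.
\end{align*}
Put $\chi_n=\neg(c\wedge\Psi(\kappa_n))$.

\smallskip\noindent\emph{Step 1: a solution of $\kappa_n$.} Call a word $w$ good if $|w|>n$ and $w(n)=0$. Let $b$ say that there is an exit, and let $c$ say that $\zeta$ holds and the last word is good. If the last word is good, let the label be $\min(i,m)$ in position $i\le\nu$, and $m+1$ and $m+2$ in the two remaining positions. Otherwise let the label be $m+2$. Interpret $q_i$ as saying that the label is at least $i$.

Above $P$, the formula $\nec\neg b$ holds only in the sets $O_w$, so we check $B\wedge\kappa_n$ there. This is trivial unless $w$ is good. The $q_i$ persist, and $c$ implies $L_{m+1}$. A round that has not stopped can be continued to position $\nu+2$. So for $j\le m+1$, the formula $F_j$ requires an extension that has stopped in a position with label $j$. If a world in position $\nu+1$ satisfies $\pos c$, then its last brake is nonstandard, by the flag, and so $F_{m+1}$ fails. In position $\nu+2$, the formula $\pos c$ fails. This verifies $B$.

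If some edge occurs infinitely often in $x(U)$, then the round can stop only at its endpoints, whose labels are equal or adjacent in $H_n$. Otherwise $x(U)$ is eventually $\star$, and the round can stop only at $\nu$ or $\nu+1$, with label $m$ or $m+1$. Both are possible only if $y$ has not yet been named, in which case the label is $0$. This verifies $\kappa_n$.

\smallskip\noindent\emph{Step 2: no finite family of solutions of formulas $\kappa_n$ with $n<|w|$ and $w(n)=1$ covers $w$.} Suppose that one does. A \emph{chain} is a sequence $U_0\le\cdots\le U_\nu$ with $U_i\in S_i$. Its \emph{value} is $(\lambda(U_0),\ldots,\lambda(U_\nu))$, and we order the finitely many values lexicographically. For $U\in S_0$ and $y\in2^\omega$, let $\Lambda(U,y)$ be the greatest value of a chain with $U_0=U$ and $y(U_1)=y$. Put
\[
\Lambda(U)=\min_y\Lambda(U,y),\qquad
\Lambda(x)=\max_{x(U)=x}\Lambda(U),\qquad
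\ell=\min_x\Lambda(x).
\]
These are defined by ($*$). For each value $v$, the set on which any of the three functions $\Lambda$ is at least $v$ is closed. For the first and third it is a continuous image of a compact set, and for the second it is an intersection of closed sets.

Hence $X=\{x:\Lambda(x)=\ell\}$ is open and nonempty. For $x\in X$ choose $U_x\in S_0$ with $x(U_x)=x$ and $\Lambda(U_x)=\ell$. Then $Y_x=\{y:\Lambda(U_x,y)=\ell\}$ is also open and nonempty. For $y\in Y_x$, take a chain from $U_x$ with this $y$ and with value $\ell$. Every term $U_i$ of it is settled. For $i=0$, this is because $U_x$ maximizes $\Lambda$ among the points with the same $x$. For $i>0$, a point of $S_i$ above $U_i$ with larger $\lambda$ could replace $U_i$ and be continued, by ($*$), to a chain of larger value. Write $\ell^r(i)$ for the $r$th coordinate of the $i$th term of $\ell$.

Since $X$ is open, it contains some $x$ that is eventually $\star$. Since $Y_x$ is open, it contains a sequence that is eventually $1$ and one that is eventually $0$. Apply lemma \ref{L.stop}(2) to the last term of the chain for the first sequence. We get a solution $r$, of some $\kappa_n$, under which $U_x\models F_{m+1}$ and $\ell^r(\nu)\le m$. Lemma \ref{L.stop}(1), applied to the chain for the second sequence, gives $U_x\models F_{\ell^r(\nu)}$. By $\kappa_n$, it follows that $\ell^r(\nu)=m$ and then that $\ell^r(0)=0$.

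For each edge $\{i,j\}$ of $G_w$, some $x'\in X$ is eventually equal to this edge. Lemma \ref{L.stop}(1) gives $U_{x'}\models F_{\ell^r(i)}\wedge F_{\ell^r(j)}$. So $\ell^r(i)$ and $\ell^r(j)$ are equal or adjacent in $H_n$. Thus $\ell^r$ is a homomorphism $G_w\to H_n$, contrary to lemma \ref{L.graphs}.

\smallskip\noindent\emph{Step 3: the model.} Identify $I$ with its characteristic sequence. Let $\Theta$ consist of $T'+P+\zeta$, the sentences ``the last word extends $I{\upharpoonright}k$'' for $k\in\omega$, and the negation of every sentence substituted for $c$ in a solution of some $\kappa_n$ with $n\in I$. By step 2, any finite part of $\Theta$ holds at a point of $O_w$, where $w$ is a long enough initial segment of $I$. So $\Theta$ has an $\omega_1$-saturated model $M$. Its $\Sigma_1$ theory is $P$, and both modalities in it are computed by $\K$.

If $n\in I$, then a substitution making $\Psi(\kappa_n)$ true in $M$ is a solution, and so it makes $c$ false. Thus $\chi_n$ is valid. If $n\notin I$, then the solution from step 1 makes $c\wedge\Psi(\kappa_n)$ true in $M$.
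\end{proof}

\section{Comparing the modalities}

End-extensions and arbitrary extensions divide the models into the same three kinds. By lemma \ref{L.between}, they also agree on the validity of every formula whose variables all lie under modal operators. Visser and Shavrukov showed that they can disagree on the truth of a particular substitution instance, as reported after question 8 of \cite{Ham26}. We now show that they can disagree on validity. We use standard facts of hyperarithmetic theory, for which see \cite{Sac90}.

\begin{theorem}
There is a countable model $M$ in which some modal formula is valid for sentences under arbitrary extensions, but not under end-extensions.
\end{theorem}

\begin{proof}
By a theorem of Kleene, there is a nonempty $\Pi^0_2$ class $J\subseteq2^\omega$ with no hyperarithmetic member. Choose $h_z(j)$, primitive recursive in $z{\upharpoonright}j$ and nondecreasing in $j$, such that $z\in J$ if and only if $h_z$ is unbounded.

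Use the construction of section \ref{S.plays} with $\nu=0$. Let $z$ and $u$ be the sequences of binary digits of $x$ in the even and odd places. At time $j$, let $u(h_z(j))$ be the only open position. With $m=0$, put
\[\kappa=\bigl(L_0\to(F_0\leftrightarrow\neg F_1)\bigr).\]
The formula will be $\neg(c\wedge\Psi(\kappa))$. Let $\Theta$ consist of $T'+P+\zeta$ and the negation of every sentence substituted for $c$ in a solution of $\kappa$.

\smallskip\noindent\emph{The theory $\Theta$ is consistent.} Otherwise finitely many solutions cover some $w$. Fix $z\in J$, and consider only the points of $S_0$ with this $z$. For $u\in2^\omega$, let $\Lambda(u)$ be the largest $\lambda(U)$ over such points with $u(U)=u$. As before, $\Lambda$ takes its least value $\ell$ on an open set, and hence throughout some nonempty clopen set $C$. The points with $u(U)\in C$ and $\lambda(U)=\ell$ are settled, and they form a compact set that maps onto $C$. By Zorn's lemma this set has a minimal closed subset $D$ that maps onto $C$.

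For $i=0,1$, the points of $D$ whose $u$ is eventually $i$ are dense in $D$, since their closure maps onto $C$. At these points position $i$ is open at all large times, because $h_z$ is unbounded. There are only finitely many solutions. So by lemma \ref{L.stop}(2), there is one, say $r$, such that $\ell^r=0$ and $F_1$ holds densely in some nonempty open $D'\subseteq D$. By lemma \ref{L.stop}(1), $F_0$ also holds densely in $D'$ under this solution. By $\kappa$, exactly one of $F_0$ and $F_1$ holds at each point of $D'$.

Each $F_i$ defines a countable union of closed sets, since it holds at $U$ just in case $T+\Sigma(U)+\tau$ is consistent for some $\Sigma_1$ sentence $\tau$ with $T+\tau\vdash L_i$. By the Baire category theorem, one of the two holds on a nonempty open subset of $D'$. This contradicts the density of the other.

\smallskip\noindent\emph{Some countable model of $\Theta$ codes no member of $J$.} A substitution is a solution just in case $T+P^*\vdash\neg b$ and every completion $U$ of $T+P$ satisfies $b\to\nec b$ and $\nec\neg b\to B\wedge\kappa$. The last two conditions are arithmetical in $U$, by the description of the $F_i$ just given. So $\Theta$ is $\Pi^1_1$.

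We carry out a Henkin construction in which each stage is a consistent $\Pi^1_1$ theory $\Theta'\supseteq\Theta$ mentioning finitely many new constants. Besides deciding sentences and adding witnesses, we must deal with the sequence $z$ of binary digits of each constant. It suffices to show that for some $i$ we can consistently add all the sentences $h_z(j)<i$, for $j\in\omega$. If not, then for every $i$ there is $j$ with $\Theta'\vdash h_z(j)\ge i$. This relation is $\Pi^1_1$, so by uniformization we may take $j=g(i)$ with $g$ hyperarithmetic. Then
\[\{z'\in2^\omega:h_{z'}(g(i))\ge i\text{ for all }i\}\]
is a $\Pi^0_1(g)$ subclass of $J$. It is nonempty because $\Theta'$ has a model. It therefore has a member computable from the jump of $g$, contradicting the choice of $J$.

\smallskip
Let $M$ be the resulting model. It is intermediate, and so nonstandard. Under arbitrary extensions our formula is valid in $M$, by lemma \ref{L.frame} and the definition of $\Theta$.

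For end-extensions, let $b$ say that there is an exit, let $c$ be $\zeta$, and let the label be the position. Consider an end-extension satisfying $\nec\neg b$. Its last word is standard, and $B$ holds as in step 1 of theorem \ref{T.continuum}. Its sequence $z$ lies in $\SSy(M)$ and hence outside $J$. So $h_z$ is eventually constant, and exactly one of the positions $0$ and $1$ is open at all large times. From position $0$, the round can stop, or has already stopped, in that position, and it cannot stop in the other. Thus $\kappa$ holds. It follows that $M\models c\wedge\Psi(\kappa)$.
\end{proof}

This completes the proof of the main theorem. Several other modalities of \cite[section 7]{Ham26} give nothing further. The proof of lemma \ref{L.frame} uses only that accessible extensions preserve the standard system and that they include the Henkin models of lemma \ref{L.extension}. So in nonstandard models, conservative end-extensions and extensions with the same standard system have exactly the validities of end-extensions. The same holds for computably saturated end-extensions of computably saturated models.

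\section{Concluding remarks}

Convergence offers no middle ground for this kind of arithmetic potentialism, since a model that validates $\pos\nec p\to\nec\pos p$ is already maximal. What distinguishes the nonmaximal models is whether some computation has not yet halted but can never be prevented from halting. If there is such a computation, it can trigger a new universal algorithm, and only S4 is valid. If there is none, irreversible choices still lie ahead, but every necessarily possible arithmetic sentence can be made true without changing the $\Sigma_1$ theory.

We have determined the least and greatest intermediate theories, their number, and their common fragment of fully modalized formulas. We have not described all of them individually. Theorem \ref{T.continuum} shows that they can compute any given set, so no list of effectively axiomatized theories will do, but a description by closure conditions may still be possible.

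\begin{question}
Is there a purely modal characterization of the sets between $\SR$ and $\SRp$ that have the form $\Val(M)$?
\end{question}

\begin{thebibliography}{Ham26}

\bibitem[BRV01]{BRV01} P. Blackburn, M. de Rijke, and Y. Venema, \emph{Modal Logic}, Cambridge University Press, 2001.

\bibitem[Bla21]{Bla21} R. Blanck, Hierarchical incompleteness results for arithmetically definable extensions of fragments of arithmetic, \emph{Review of Symbolic Logic} 14 (2021), 624--644.

\bibitem[Bla26]{Bla26} R. Blanck, Solution of a problem of Ali Enayat: probing the limits of flexibility, 2026, arXiv:2612.34944.

\bibitem[BE17]{BE17} R. Blanck and A. Enayat, Marginalia on a theorem of Woodin, \emph{Journal of Symbolic Logic} 82 (2017), 359--374.

\bibitem[Ena26]{Ena26} A. Enayat, Hamid Lessan's \emph{Models of Arithmetic}, 2026, arXiv:2611.41073.

\bibitem[HP93]{HP93} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

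\bibitem[Ham26]{Ham26} J. D. Hamkins, The modal logic of arithmetic potentialism and the universal algorithm, \emph{Philosophia Mathematica} 34 (2026), 137--182. Numbering follows arXiv:1801.04599.

\bibitem[HLL15]{HLL15} J. D. Hamkins, G. Leibman, and B. L\"owe, Structural connections between a forcing class and its modal logic, \emph{Israel Journal of Mathematics} 207 (2015), 617--651.

\bibitem[HL22]{HL22} J. D. Hamkins and \O. Linnebo, The modal logic of set-theoretic potentialism and the potentialist maximality principles, \emph{Review of Symbolic Logic} 15 (2022), 1--35.

\bibitem[HL08]{HL08} J. D. Hamkins and B. L\"owe, The modal logic of forcing, \emph{Transactions of the American Mathematical Society} 360 (2008), 1793--1817.

\bibitem[JE76]{JE76} D. Jensen and A. Ehrenfeucht, Some problem in elementary arithmetics, \emph{Fundamenta Mathematicae} 92 (1976), 223--245.

\bibitem[Lin03]{Lin03} P. Lindstr\"om, \emph{Aspects of Incompleteness}, second edition, Lecture Notes in Logic 10, A K Peters, 2003.

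\bibitem[LS19]{LS19} \O. Linnebo and S. Shapiro, Actual and potential infinity, \emph{No\^us} 53 (2019), 160--191.

\bibitem[Sac90]{Sac90} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem[Vis98]{Vis98} A. Visser, An overview of interpretability logic, in \emph{Advances in Modal Logic}, volume 1, CSLI Publications, 1998, 307--359.

\bibitem[Woo11]{Woo11} W. H. Woodin, A potential subtlety concerning the distinction between determinism and nondeterminism, in \emph{Infinity: New Research Frontiers}, Cambridge University Press, 2011, 119--129.

\end{thebibliography}

\end{document}
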